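\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\VV}{\mathbf V}
\newcommand{\J}{\mathbf J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\intG}{\int_{\Gamma(t)}}

\title[Critical growth for bulk-surface systems]{The critical growth exponent for bulk-surface systems on evolving domains}
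\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35B44, 35K57, 35R01, 35R37}
\keywords{Bulk-surface reaction-diffusion systems; Evolving domains; Global solutions; Blow-up; Critical exponents}

\begin{document}

\begin{abstract}
The optimal growth of the reactions in mass dissipating bulk-surface systems is determined. For systems of ligand-receptor type on an evolving surface of dimension $d$, Caetano, Elliott and Tang proved global boundedness when one surface reaction is bounded above by a power $\beta<(d+4)/(d+2)$. Our first main result extends this to all $\beta\le 3$ in every dimension, with bounds that are uniform in time when the geometry is. Our second main result shows that the exponent $3$ is sharp: for every $d\ge1$ and every $\beta>3$ some system in the same class blows up in finite time. We also find the critical exponents for systems with any number of species in which only the total mass is controlled.
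\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bulk-surface systems of ligand-receptor type}
Let $d\ge1$ and let $\Om_0\subset\R^{d+1}$ be a bounded Lipschitz domain. Its boundary is the disjoint union of a closed $C^2$-hypersurface $\Ga_0$ and a compact, possibly empty, set $\Sigma_0$. In the application, $\Ga_0$ is a cell membrane, $\Om_0$ is the surrounding medium and $\Sigma_0$ is an outer wall. The flow $\Phi_t$ of a $C^1$ vector field $\VV_p$ carries these sets to $\Om(t)$, $\Ga(t)$, $\Sigma(t)$, and each $\Phi_t:\overline{\Om_0}\to\overline{\Om(t)}$ is a $C^2$-diffeomorphism. A dot denotes the time derivative along this flow, and $\nu$ is the outer unit normal of $\Om(t)$.

Given material velocities $\VV_\Om$ and $\VV_\Ga$ with $\VV_\Ga\cdot\nu=\VV_p\cdot\nu$ on $\Ga(t)$, put $\J_\Om=\VV_\Om-\VV_p$ and $\J_\Ga=\VV_\Ga-\VV_p$. We assume that on each interval $[0,T]$ there is a common bound $\cK_T<\infty$ for $\VV_\Om$, $\VV_\Ga$, $\VV_p$, $\na\VV_p$ and for the first and second spatial derivatives of $\Phi_t$ and $\Phi_t^{-1}$.

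We consider the system of Caetano, Elliott and Tang \cite{CET},
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\dot u+u\na\cdot\VV_p+\na\cdot(\J_\Om u)-\delta_\Om\Delta u&=0&&\text{in }\Om(t),\\
(\delta_\Om\na u-u\J_\Om)\cdot\nu&=f_1(u,w,z)&&\text{on }\Ga(t),\\
\dot w+w\na_\Ga\cdot\VV_p+\na_\Ga\cdot(\J_\Ga w)-\delta_\Ga\Delta_\Ga w&=f_2(u,w,z)&&\text{on }\Ga(t),\\
\dot z+z\na_\Ga\cdot\VV_p+\na_\Ga\cdot(\J_\Ga z)-\delta_\Ga'\Delta_\Ga z&=f_3(u,w,z)&&\text{on }\Ga(t),
\end{aligned}\right.
\end{equation}
with no flux through $\Sigma(t)$, positive diffusion coefficients, and bounded nonnegative initial data. The reactions are locally Lipschitz functions of $v=(v_1,v_2,v_3)=(u,w,z)\in[0,\infty)^3$ and satisfy
\begin{itemize}
\item[(A1)] $f_i(v)\ge0$ whenever $v_i=0$;
\item[(A2)] $f_2+f_3\le0$;
\item[(A3)] $f_1+f_2\le0$ everywhere, or $f_1+f_3\le0$ everywhere;
\item[(P)] $f_i(v)\le C(1+|v|)^q$ for all $i$ and some $q>0$.
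\end{itemize}
The model case $f_1=f_2=-f_3=z-uw$ describes ligands $u$ that bind to receptors $w$ and form complexes $z$. We ask how fast the reactions may grow before solutions cease to be global.

\subsection{State of the art}
The model case on moving domains was analysed in low dimensions by Alphonse, Elliott and Terra \cite{AET}. The main theorem of \cite{CET} gives global bounded solutions of \eqref{sys} in all dimensions. It assumes (A1)--(A3), two-sided polynomial bounds on $f_2$ and $f_3$, and
\begin{equation}\label{CETgrowth}
f_1\le C(1+w^\alpha+z^\alpha),\qquad f_i\le C(1+w^\beta+z^\beta)\quad\text{for one }i\in\{2,3\},
\end{equation}
where $\alpha$ is arbitrary and $\beta<\frac{d+4}{d+2}$. This range never contains $\beta=2$, and it shrinks to linear growth as $d\to\infty$.

More is known on fixed domains. Following Sharma and Morgan \cite{SM}, Morgan and Tang \cite{MT} treated many species under an intermediate sum condition. They require order less than $1+\frac1{d+1}$ for the boundary fluxes and at most $1+\frac4{d+2}$ for the surface reactions. For $d\ge3$, Yang and Tang \cite{YT} allowed any order below $2$ for the surface reactions, provided the bulk and surface masses are controlled separately. For renormalised solutions of related interface problems, see \cite{HT}.

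For systems without bulk-surface coupling, quadratic growth is admissible in all dimensions \cite{CGV,FMT,Sou}. Quadratic intermediate sums are treated up to dimension four in \cite{BDD}, and cubic ones in dimension one in \cite{YKSTZ}. In the opposite direction, Pierre and Schmitt \cite{PS1,PS2} constructed mass dissipating systems that blow up. Their examples approach quadratic growth by taking the dimension large. We know of no earlier result that identifies a critical exponent for mass dissipating bulk-surface systems.

\subsection{Main results}
It is convenient to define solutions for any number of species $v=(v_1,\dots,v_m)$, with diffusion coefficients $\delta_i>0$ and locally Lipschitz reactions $f_i:[0,\infty)^m\to\R$. The first $m_1\ge0$ species live in the bulk and obey equations like that of $u$; for them we set $X_i=\Om$ and $n_i=d+1$. The others live on the surface and obey equations like that of $w$; for them $X_i=\Ga$ and $n_i=d$.

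We use the evolving Bochner spaces of \cite{AES,CET}, which are defined by pulling back with $\Phi_t$. A \emph{weak solution} on $[0,T]$ satisfies $v_i\in L^2_{H^1(X_i)}$ and $\dot v_i\in L^2_{H^1(X_i)^*}$, takes the initial values, and obeys
\begin{equation}\label{weak}
\langle\dot v_i,\eta\rangle+\int_{X_i(t)}v_i\eta\,\na\cdot\VV_p+\int_{X_i(t)}(\delta_i\na v_i-v_i\J_{X_i})\cdot\na\eta=\intG f_i(v)\eta
\end{equation}
for all $\eta\in L^2_{H^1(X_i)}$ and a.e.\ $t$. Differential operators are tangential when $X_i=\Ga$. In \cite{CET} it is also asked that $\dot w,\dot z\in L^2_{L^2(\Ga)}$. We do not impose this, since for merely bounded data it can fail near $t=0$ even for the heat equation.

We call a system \emph{globally well posed} if, for all bounded nonnegative initial data and all $T>0$, it has exactly one bounded nonnegative weak solution on $[0,T]$.

\begin{theorem}[Global boundedness up to cubic growth]\label{thm:main}
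For every $d\ge1$ there is $\eps_0=\eps_0(d,\delta_\Om,\delta_\Ga,\delta_\Ga')>0$ with the following property. Assume \textup{(A1)--(A3)}, \textup{(P)} and one of the conditions
\begin{itemize}
\item[(G1)] $f_i\le C(1+w+z)^{3+\eps_0}$ for one $i\in\{2,3\}$, and $f_1\le C(1+u^\kappa+w^\alpha+z^\alpha)$ for some $0\le\kappa<2$ and some $\alpha>0$;
\item[(G2)] $f_1\le C(1+u^{3/2+\eps_0}+w^{3+\eps_0}+z^{3+\eps_0})$.
\end{itemize}
Then \eqref{sys} is globally well posed, and
\[
\|u\|_{L^\infty_{L^\infty(\Om)}}+\|w\|_{L^\infty_{L^\infty(\Ga)}}+\|z\|_{L^\infty_{L^\infty(\Ga)}}\le C,
\]
where $C$ depends on $T$ only through $\cK_T$.
\end{theorem}

Thus in \eqref{CETgrowth} it suffices that $\min\{\alpha,\beta\}\le3$. For instance, the theorem covers $f_1=f_2=-f_3=z^\beta-u^aw^b$ with $1\le\beta\le3$ and arbitrary $a,b\ge1$.

The same method applies when (A2) and (A3) are replaced by control of the total mass:
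\begin{itemize}
\item[(M)] $\sum_{i=1}^mc_if_i(v)\le L(1+|v|)$ for some $c_i>0$ and $L\ge0$.
\end{itemize}
Write $v_\Om=\sum_{i\le m_1}v_i$ and $v_\Ga=\sum_{i>m_1}v_i$, and set
\[
(\kappa_d,\beta_d)=(3/2,\,3)\quad\text{if }d=1,\qquad(\kappa_d,\beta_d)=(4/3,\,2)\quad\text{if }d\ge2.
\]

\begin{theorem}[Any number of species]\label{thm:many}
There is $\eps_0>0$, depending only on $d$ and the $\delta_i$, such that the following holds with $\kappa=\kappa_d+\eps_0$ and $\beta=\beta_d+\eps_0$. Assume \textup{(A1)}, \textup{(P)}, \textup{(M)} and, for some real numbers $a_{ij}$,
\begin{equation}\label{sums}
f_i+\sum_{j<i}a_{ij}f_j\le
\begin{cases}
C(1+v_\Om^\kappa+v_\Ga^\alpha)&\text{for }i\le m_1,\\
C(1+v_\Om^\theta+v_\Ga^\beta)&\text{for }i>m_1,
\end{cases}
\end{equation}
where $\alpha,\theta\ge0$, $\alpha\le\beta$ and $\alpha\theta\le\kappa\beta$. Then the system is globally well posed. If $L=0$, the $L^\infty$-bound depends on $T$ only through $\cK_T$.
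\end{theorem}

The next theorem shows that the exponents $3$, $3/2$, $\beta_d$ and $\kappa_d$ are optimal.

\begin{theorem}[Blow-up above the critical exponents]\label{thm:blowup}
Let $d\ge1$, $\Om=\{1<|x|<2\}$ and $\Ga=\{|x|=1\}$. Let all velocities vanish and let $\delta_\Om,\delta_\Ga'>0$ be arbitrary. Suppose that
\[
\text{\textup{(a)}}\quad\kappa>3/2\ \text{ and }\ \beta>3,\qquad\text{or}\qquad\text{\textup{(b)}}\quad\kappa>\kappa_d\ \text{ and }\ \beta>\beta_d.
\]
Then for every sufficiently small $\delta_\Ga>0$ there are locally Lipschitz reactions and smooth positive initial data with the following properties.
\begin{itemize}
\item $|f_i|\le C\min\{u^\kappa,w^\beta,z^\beta\}$ for $i=1,2,3$, and $f_2+f_3\le0$.
\item $f_1+f_2=0$ in case \textup{(a)}, and $f_1+f_2+f_3=0$ in case \textup{(b)}.
\item The solution of \eqref{sys} is bounded on $[0,T]$ for each $T<1$, and the sup norms of $u(t)$, $w(t)$ and $z(t)$ all tend to infinity as $t\uparrow1$.
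\end{itemize}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The reactions in case (a) satisfy all hypotheses of \cite[Theorem 1.1]{CET} except the restriction on $\beta$. Hence, under the remaining hypotheses, global boundedness holds for all diffusion coefficients \emph{if and only if} $\beta\le3$. Case (a) also shows that both exponents in (G2) are sharp, and that $\eps_0$ must depend on the diffusion coefficients.
\item For $\alpha=\beta$ and $\theta=\kappa$, every sum in \eqref{sums} is bounded by $C(1+v_\Om^\kappa+v_\Ga^\beta)$. By case (b), neither $\kappa_d$ nor $\beta_d$ can be increased in this bound. In particular, quadratic reactions can cause blow-up in every dimension, in contrast with \cite{FMT}.
\item For $\alpha=\kappa$ and $\theta=\beta$, Theorem \ref{thm:many} allows order $\kappa_d$ for the fluxes and order $\beta_d$ for the surface reactions. This contains the ranges of \cite{MT,YT} quoted above. Those papers also allow reactions inside $\Om$, which we do not treat.
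\item We make no claim that (P), or the condition $\kappa<2$ in (G1), is optimal.
\end{itemize}
\end{remark}

\subsection{Key ideas}
In \cite{CET}, assumption (A3) serves to bound the mass of $u$. The following formal computation shows that it gives much more. On a fixed half-space, the surface heat operator is $P=\pa_t-\delta_\Ga\Delta_\Ga$, and the operator sending the trace of $u$ to its flux is a multiple of $Q=(\pa_t-\delta_\Om\Delta_\Ga)^{1/2}$. Up to this constant, $f_1+f_2\le0$ reads $Qu+Pw\le0$. The operators $P$ and $Q$ commute and have positive inverses, so $P^{-1}u+Q^{-1}w$ is bounded. Since $Q$ has order one, the average of $w$ at scale $r$ is then at most $Cr^{-1}$. This is the scaling of a cubic reaction.

To make this rigorous on a moving $C^2$-surface, we turn the kernel of $P^{-1}Q^{-1}$ into a homogeneous test function that satisfies the dual inequalities \emph{strictly}. Strictness absorbs the errors due to curvature and motion. It also allows a slightly stronger singularity, which improves $r^{-1}$ to $r^{-\la}$ with $\la<1$ and makes cubic growth subcritical. Other homogeneous test functions pass bounds from one species to another, so no maximal regularity is needed.

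Several ingredients have predecessors. Passing bounds between species by duality goes back to \cite{HMP,Mor}. A small gain over a critical scaling is central in \cite{CGV,FMT,BDD}, and takes the form of a Morrey bound in \cite{YKSTZ}. Our iteration is that of Alikakos \cite{Ali}, with an exponential weight as in Davies \cite{Dav}.

For Theorem \ref{thm:blowup} we follow the strategy of Pierre and Schmitt \cite{PS1,PS2}: we prescribe a singular solution and read off the reactions. Our profile has two length scales. The species $w$ forms a narrow peak, which costs little mass, and releases mass on a much wider region. The released mass feeds $u$ and $z$.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item We write $\cG_T=\bigcup_{0<t<T}\Ga(t)\times\{t\}$, and $\xi=\Phi_t^{-1}(x)$ for the reference position of $x$. The norm $\|\cdot\|_\infty$ is taken over space and $0<t<T$.
\item In Section \ref{sec:global}, the constants $c,C>0$ may depend on $\Om_0$, $\cK_T$, the $\delta_i$, the sup norm of the initial data, the constants in the structural assumptions, and fixed exponents and test functions. They may depend on $T$ itself only if $L>0$. They do not depend on the Lipschitz constants of the $f_i$.
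\end{itemize}

\section{Global existence and boundedness}\label{sec:global}
We construct the test functions in Subsection \ref{sub:barriers} and derive weighted $L^1$-bounds from them in Subsection \ref{sub:duality}. These are turned into sup bounds in Subsection \ref{sub:heat}, and the proofs are completed in Subsection \ref{sub:proofs}.

The hypotheses of Theorem \ref{thm:main} are symmetric in $w$ and $z$, so we always take (A3) in the form $f_1+f_2\le0$. Adding (A2) then gives (M) with $L=0$.

\subsection{Homogeneous barriers}\label{sub:barriers}
Write $Y=(y',y)\in\R^d\times[0,\infty)$, let $\Delta'$ be the Laplacian in $y'$, and set
\[
\HH=\{(Y,\tau):y\ge0,\ \tau\ge0\}\setminus\{(0,0)\},\qquad\rho=(|Y|^2+\tau)^{1/2}.
\]
Let $\cH_k$ be the set of functions $\varphi$ such that $\varphi,\na\varphi,\na^2\varphi,\pa_\tau\varphi$ are continuous on $\HH$ and $\varphi(rY,r^2\tau)=r^{-k}\varphi(Y,\tau)$ for all $r>0$. A strictly positive $\varphi\in\cH_k$ is a \emph{barrier for $v_i$} if
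\begin{align*}
&\pa_\tau\varphi-\delta_i\Delta\varphi>0\text{ on }\HH\quad\text{and}\quad-\pa_y\varphi>0\text{ on }\{y=0\},&&\text{when }X_i=\Om,\\
&\pa_\tau\varphi-\delta_i\Delta'\varphi>0\text{ on }\{y=0\},&&\text{when }X_i=\Ga.
\end{align*}
The set $\{\rho=1\}$ is compact. Hence $\varphi\ge c\rho^{-k}$, and the positive quantities above are at least $c\rho^{-k-2}$, or $c\rho^{-k-1}$ in the case of $-\pa_y\varphi$.

\begin{lemma}\label{lem:barrier}\hfill
\begin{itemize}
\item[(i)] If $0\le k<n_i$, then $\cH_k$ contains a barrier for $v_i$.
\item[(ii)] For one bulk species and one surface species, there is $\la\in(0,1)$ such that $\cH_{d-\la}$ contains a common barrier.
\item[(iii)] There is $\la\in(0,\min\{d,2\})$ such that $\cH_{d-\la}$ contains a common barrier for all species.
\end{itemize}
The numbers $\la$ depend only on $d$ and the diffusion coefficients.
\end{lemma}

\begin{proof}
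\underline{Step 1. The face $\tau=0$.} Define the positive function
\[
\chi_k=(2-y/\rho)\rho^{-k}+A\tau\rho^{-k-2}\in\cH_k.
\]
On $\{y=0\}$ we have $-\pa_y\chi_k=\rho^{-k-1}$. At $\tau=0$, the last term contributes $A\rho^{-k-2}$ to $\pa_\tau\chi_k$ and nothing to the spatial derivatives. We fix $A$ so large that $\chi_k$ satisfies the barrier inequalities of all species at $\tau=0$.

We shall use the following consequence of the compactness of $\{\rho=1\}$.
\begin{itemize}
\item[$(*)$] Let $F_1,F_2$ be continuous and homogeneous of the same degree on $\HH$, or on $\HH\cap\{y=0\}$. If $F_1>0$ for $\tau=0$ and $F_2>0$ for $\tau>0$, then $F_1+MF_2>0$ everywhere for large $M$.
\end{itemize}

\medskip\noindent
\underline{Step 2. One species.} The function $h_1=\tau^{-k/2}e^{-|Y|^2/(4\delta_i\tau)}$ belongs to $\cH_k$ and vanishes at $\tau=0$ together with its derivatives. Moreover $\pa_yh_1=0$ on $\{y=0\}$. The heat operator of $v_i$ maps $h_1$ to $\frac{n_i-k}{2\tau}h_1$, where we restrict to $y=0$ for a surface species. By $(*)$, $\chi_k+Mh_1$ is a barrier for large $M$. This proves (i).

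\medskip\noindent
\underline{Step 3. A bulk species and a surface species.} Let $b$ be the bulk diffusion coefficient and $a$ the surface one. Let $G_s(y')$ and $E_s(y)$ be the kernels of $e^{s\Delta}$ on $\R^d$ and on $\R$. Define
\[
h_2(Y,\tau)=\int_0^\tau G_{a(\tau-s)+bs}(y')\,E_{bs}(y)\,ds\ge0,
\]
which is homogeneous of degree $1-d$. For $\tau>0$, differentiation gives
\begin{equation}\label{h2a}
\pa_\tau h_2-a\Delta'h_2=G_{b\tau}(y')E_{b\tau}(y)>0.
\end{equation}
For $y>0$ the integrand vanishes at $s=0$. Integrating its $s$-derivative yields $G_{b\tau}E_{b\tau}=(b-a)\Delta'h_2+b\,\pa_y^2h_2$, and therefore
\begin{equation}\label{h2b}
\pa_\tau h_2-b\Delta h_2=0.
\end{equation}
The measure $-b\,\pa_yE_{bs}(y)\,ds$ on $(0,\infty)$ is positive, has mass $1/2$, and concentrates at $s=0$ as $y\downarrow0$. Hence $\pa_yh_2$ and its $y'$-derivatives extend continuously to $y=0$, where
\begin{equation}\label{h2c}
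-b\,\pa_yh_2=\tfrac12G_{a\tau}(y')\ge0.
\end{equation}
By \eqref{h2a} and \eqref{h2b}, $\pa_\tau h_2$ and $\pa_y^2h_2$ are continuous up to $y=0$ as well. For $\tau\le1$, the function $h_2$ and all these derivatives are $O(\tau^{-C}e^{-c|Y|^2/\tau})$. Thus $h_2\in\cH_{d-1}$.

Let $\varphi_1\in\cH_{d-1}$ be the bulk barrier from Step 2. At $\tau=0$ its derivatives agree with those of $\chi_{d-1}$, so it satisfies the surface inequality there. By \eqref{h2a} and $(*)$, $\varphi_1+M'h_2$ is a surface barrier for large $M'$. By \eqref{h2b} and \eqref{h2c}, it is still a bulk barrier.

\medskip\noindent
\underline{Step 4. All species.} Now let $a=\min\delta_i$, $b=\max\delta_i$ and $\delta\in[a,b]$. For $\tau>0$,
\begin{equation}\label{gauss}
(\pa_\tau-\delta\pa_y^2)e^{-y^2/(4b\tau)}=\Big[\frac{y^2}{4b\tau^2}\Big(1-\frac\delta b\Big)+\frac{\delta}{2b\tau}\Big]e^{-y^2/(4b\tau)}>0.
\end{equation}
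If $d=1$, let $H=e^{-|y'|^2/(4b\tau)}$. If $d\ge2$, let $H=\int_0^\tau G_{a(\tau-s)+bs}(y')\,ds$, so that $(\pa_\tau-a\Delta')H=G_{b\tau}$ and $(\pa_\tau-b\Delta')H=G_{a\tau}$. In both cases $(\pa_\tau-\delta\Delta')H>0$ for $\tau>0$.

Set $h_3=He^{-y^2/(4b\tau)}$, which lies in $\cH_k$ with $k=\max\{d-2,0\}$. By \eqref{gauss}, for $\tau>0$ we have $(\pa_\tau-\delta\Delta)h_3>0$, and on $\{y=0\}$ we have $(\pa_\tau-\delta\Delta')h_3>0$ and $\pa_yh_3=0$. By $(*)$, $\chi_k+Mh_3$ is a barrier for all species when $M$ is large.

\medskip\noindent
\underline{Step 5. Raising the degree.} Let $\varphi\in\cH_k$ be the barrier from Step 3 or Step 4. As $\gamma\downarrow0$, the function $\rho^{-\gamma}\varphi\in\cH_{k+\gamma}$ converges to $\varphi$ uniformly on $\{\rho=1\}$, together with the derivatives that appear in the barrier inequalities. These inequalities are strict, so they persist for small $\gamma\in(0,1)$. This gives (ii) with $\la=1-\gamma$ and (iii) with $\la=\min\{d,2\}-\gamma$.
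\end{proof}

\subsection{Duality estimates in evolving domains}\label{sub:duality}
In this subsection $v$ is a bounded nonnegative weak solution on $[0,T]$, and (M) holds. Let $\eta$ be $C^2$ in space, $C^1$ along the flow, and constant near $\Sigma(t)$. The transport formula, \eqref{weak} and an integration by parts give
\begin{equation}\label{identity}
\frac d{dt}\int_{X_i(t)}v_i\eta+\int_{X_i(t)}v_i\,\mathcal L_i\eta+\Big[\delta_i\intG v_i\,\pa_\nu\eta\Big]=\intG f_i(v)\eta,
\end{equation}
where $\mathcal L_i\eta=-\dot\eta-\delta_i\Delta\eta-\J_{X_i}\cdot\na\eta$. Here and in \eqref{defN} and \eqref{Fident}, the term in square brackets is present only for bulk species.

\begin{lemma}\label{lem:mass}
For all $i$ and all $t_0\le T$,
\[
\int_{X_i(t_0)}v_i+\int_{(t_0-1)_+}^{t_0}\intG v_i\le C.
\]
\end{lemma}

\begin{proof}
Let $\cM(t)=\sum_ic_i\int_{X_i(t)}v_i$. Choose a smooth compactly supported $\phi$ with $\phi(r)=-r$ near $0$. For small $\eps>0$, let $\eta=\eps\phi(\operatorname{dist}(\xi,\Ga_0)/\eps)$. This function is $C^2$ in space, with $\dot\eta=0$ and $|\eta|\le C\eps$. On $\Ga(t)$ it vanishes and $\pa_\nu\eta\ge c$, with $c$ independent of $\eps$. For a bulk species, \eqref{identity} therefore yields
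\begin{equation}\label{trace1}
\int_{t_1}^{t_2}\intG v_i\le C\eps\big(\cM(t_1)+\cM(t_2)\big)+C_\eps\int_{t_1}^{t_2}\cM.
\end{equation}
Taking $\eta=1$ gives $\cM'\le L\intG(1+|v|)$. If $L=0$, then $\cM\le\cM(0)$. If $L>0$, we integrate in time, insert \eqref{trace1} with small $\eps$, and apply Gronwall's inequality. In both cases $\cM\le C$, and \eqref{trace1} completes the proof.
\end{proof}

We next choose coordinates around a \emph{base point} $(\xi_0,t_0)\in\Ga_0\times(0,T]$. Near $\xi_0$, take a $C^2$-chart $Y_0$ with $Y_0(\xi_0)=0$ that sends $\Om_0$ to $\{y>0\}$ and $\Ga_0$ to $\{y=0\}$. By compactness, its size and the $C^2$-norms of $Y_0^{\pm1}$ can be chosen uniformly in $\xi_0$. By the Gram--Schmidt process there is an upper triangular matrix $B$ with positive diagonal such that
\[
Y(x,t)=B\,Y_0(\Phi_t^{-1}(x))
\]
has an orthogonal Jacobian matrix at $(\Phi_{t_0}(\xi_0),t_0)$. The matrix $B$ preserves the half-space, and $|B^{\pm1}|\le C$.

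Put $\tau=t_0-t$ and $\rho=(|Y|^2+\tau)^{1/2}$. There is $r_0\in(0,1]$, depending only on $\Om_0$ and $\cK_T$, such that the chart covers $\{\rho\le r_0\}$ and this region does not meet $\Sigma(t)$. In this region $|Y|$ is comparable to $|\xi-\xi_0|$. Since $\pa_tD\Phi_t=(\na\VV_p)D\Phi_t$ is bounded, the components $Y^1,\dots,Y^{d+1}$ of $Y$ satisfy
\begin{equation}\label{chart}
\dot Y=0,\qquad|\na^2Y|\le C,\qquad(\na Y^j\cdot\na Y^l)_{j,l}=\mathrm{Id}+O(\rho).
\end{equation}

For $0<R\le r_0$ define
\begin{equation}\label{defN}
\cN_k^R[v_i]=\int_{X_i(t_0)}\frac{v_i}{\rho^{k}}+\int_0^{t_0}\!\!\int_{X_i(t)}\frac{v_i}{\rho^{k+2}}+\Big[\int_0^{t_0}\!\!\intG\frac{v_i}{\rho^{k+1}}\Big],
\end{equation}
with all integrals restricted to $\{\rho<R\}$. Let $\cN_k[v_i]$ be the supremum of $\cN_k^{r_0}[v_i]$ over all base points. A bound on $\cN_k[v_i]$ is a Morrey estimate: the mass of $v_i$ within distance $r$ of a point of $\Ga(t)$ is then at most $Cr^k$. Lemma \ref{lem:mass} and direct integration give
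\begin{equation}\label{trivial}
\cN_{-2}[v_i]\le C,\qquad\cN_k^R[v_i]\le CR^{n_i-k}\|v_i\|_\infty\quad\text{for }k<n_i.
\end{equation}

Fix a smooth $\phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and is supported in $[0,1)$. For $\varphi\in\cH_k$ and $0<R\le r_0$, set
\[
\eta=\phi(\rho/R)\,\varphi(Y,\tau),\qquad\cF_i=\int_0^{t_0}\!\!\intG f_i(v)\eta.
\]

\begin{lemma}\label{lem:dual}
Let $0\le k<n_i$ and $\varphi\in\cH_k$. Then
\begin{equation}\label{upper}
|\cF_i|\le C\big(1+\cN_k^R[v_i]\big).
\end{equation}
If $\varphi$ is a barrier for $v_i$ and $l\le k$, then
\begin{equation}\label{lower}
c\,\cN_k^{r_0}[v_i]\le\cF_i+C+CR^{l-k}\cN_l[v_i].
\end{equation}
The constants do not depend on $R$ or on the base point. In particular, for a barrier and $R=r_0$,
\begin{equation}\label{lower0}
c\,\cN_k^{r_0}[v_i]\le\cF_i+C.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity and \eqref{chart}, on $\{\rho<R\}$ we have
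\begin{equation}\label{sizes}
|\eta|\le C\rho^{-k},\qquad|\na\eta|\le C\rho^{-k-1},\qquad|\mathcal L_i\eta|\le C\rho^{-k-2}.
\end{equation}
Integrate \eqref{identity} over $(0,t_1)$ and let $t_1\uparrow t_0$. The limit is justified because $v$ is bounded and continuous in time with values in $L^2$, and the singularities in \eqref{sizes} are integrable for $k<n_i$. We obtain
\begin{equation}\label{Fident}
\cF_i=\int_{X_i(t_0)}v_i\eta+\int_0^{t_0}\!\!\int_{X_i(t)}v_i\mathcal L_i\eta+\Big[\delta_i\int_0^{t_0}\!\!\intG v_i\pa_\nu\eta\Big]-\int_{X_i(0)}v_i\eta.
\end{equation}
The last integral is bounded in modulus by $C$, since the initial data are bounded and $k<n_i$. Now \eqref{upper} follows from \eqref{sizes}.

Let $\varphi$ be a barrier. On $\Ga(t)$ we have $\nu=-\na Y^{d+1}/|\na Y^{d+1}|$. By \eqref{chart}, $\na_\Ga Y^j=\na Y^j+O(\rho)$ for $j\le d$. Also $\Delta_\Ga Y^j$ is bounded, because the curvature of $\Ga(t)$ is. On $\{\rho\le R/2\}$ the chain rule thus gives
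\begin{align*}
\mathcal L_i\eta&=\pa_\tau\varphi-\delta_i\Delta\varphi+O(\rho^{-k-1}),\quad\pa_\nu\eta=-\pa_y\varphi+O(\rho^{-k})&&\text{if }X_i=\Om,\\
\mathcal L_i\eta&=\pa_\tau\varphi-\delta_i\Delta'\varphi+O(\rho^{-k-1})&&\text{if }X_i=\Ga.
\end{align*}
Each error is smaller than the corresponding main term by a factor $O(\rho)$. Hence there is $c_*\in(0,1/2]$, independent of $R$, such that on $\{\rho<c_*R\}$ we have $\eta\ge c\rho^{-k}$, $\mathcal L_i\eta\ge c\rho^{-k-2}$ and, for a bulk species, $\pa_\nu\eta\ge c\rho^{-k-1}$. Using \eqref{sizes} on the remaining region, we get from \eqref{Fident}
\[
\cF_i\ge c\,\cN_k^{r_0}[v_i]-C\big(\cN_k^{r_0}[v_i]-\cN_k^{c_*R}[v_i]\big)-C.
\]
The difference in parentheses involves only $\rho\ge c_*R$, so it is at most $CR^{l-k}\cN_l[v_i]$. This proves \eqref{lower}. Taking $l=-2$ and using \eqref{trivial} gives \eqref{lower0}.
\end{proof}

\begin{proposition}[Morrey estimates]\label{pro:morrey}
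There is $\la\in(0,\min\{d,2\})$, depending only on $d$ and the diffusion coefficients, such that
\begin{equation}\label{morrey}
\cN_{d-\la}[v_i]\le C\qquad\text{for all }i.
\end{equation}
For system \eqref{sys} under \textup{(A2)} and \textup{(A3)}, one can take $\la\in(0,1)$. In that case, moreover,
\begin{equation}\label{ufromw}
\cN_l[u]\le C(1+\|w\|_\infty)\qquad\text{for each fixed }l\in[0,d).
\end{equation}
\end{proposition}

\begin{proof}
Throughout, $R=r_0$ and $k=d-\la$. Take the barrier of Lemma \ref{lem:barrier}(iii). By \eqref{lower0} and (M),
\[
c\sum_i\cN_k^{r_0}[v_i]\le C+\sum_ic_i\cF_i\le C+C\sum_i\cN_{k-1}^{r_0}[v_i].
\]
Since $\rho^{1-k}\le\eps\rho^{-k}+C_\eps\rho^2$, the first bound in \eqref{trivial} gives $\cN_{k-1}^{r_0}[v_i]\le\eps\cN_k^{r_0}[v_i]+C_\eps$. All these quantities are finite, so \eqref{morrey} follows by choosing $\eps$ small.

For \eqref{sys}, take instead the common barrier of $u$ and $w$ from Lemma \ref{lem:barrier}(ii). Then $\cF_1+\cF_2\le0$ by (A3), and \eqref{lower0} gives $\cN_k[u]+\cN_k[w]\le C$. Next take a barrier for $z$ in $\cH_k$ from Lemma \ref{lem:barrier}(i). By \eqref{lower0}, (A2) and \eqref{upper},
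\[
c\,\cN_k^{r_0}[z]\le\cF_3+C\le|\cF_2|+C\le C(1+\cN_k[w])\le C.
\]
In the same way, a barrier for $u$ in $\cH_l$ and (A3) give $\cN_l[u]\le C(1+\cN_l[w])$. Together with \eqref{trivial}, this proves \eqref{ufromw}.
\end{proof}

\subsection{Heat regularisation at small scales}\label{sub:heat}
For $X\in\{\Om,\Ga\}$ of dimension $n$, for $0<\eps\le1$ and for $g\in H^1$, we have the Nash and trace inequalities
\begin{align}
\int_{X(t)}g^2&\le\eps^2\int_{X(t)}|\na g|^2+C\eps^{-n}\Big(\int_{X(t)}|g|\Big)^2,\label{nash}\\
\intG g^2&\le\eps\int_{\Om(t)}|\na g|^2+C\eps^{-1}\int_{\Om(t)}g^2.\label{trace}
\end{align}
They are classical for $t=0$ (see \cite[Theorem 1.5.1.10]{Gri} for the second), and $\Phi_t$ transports them to time $t$.

\begin{lemma}\label{lem:moser}
Let $v\ge0$ be a scalar solution of \eqref{weak} on $X\in\{\Om,\Ga\}$, with bounded initial datum and with a given bounded source $f$ on $\cG_T$. Then $v$ is bounded. If $0<r\le1$, $K\ge\|v(0)\|_{L^\infty}$ and $f\le K/r$, then
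\[
\|v\|_\infty\le C\Big(K+\sup_{t\le T}\int_{X(t)}v+r^{-n}\sup_{t\le T,\ \xi_0\in\Ga_0}\int_{X(t)}v\,e^{-|\xi-\xi_0|/r}\Big).
\]
\end{lemma}

\begin{proof}
\underline{Step 1. Energy estimates.} Fix $\xi_0\in\Ga_0$ and let $\zeta=e^{-|\xi-\xi_0|/r}$. Then
\[
\dot\zeta=0,\qquad|\na\zeta|\le C\zeta/r,\qquad\int_{X(t)}\zeta\le Cr^n,\qquad\intG\zeta\le Cr^d.
\]
For $p\ge2$ put $\bar v=(v-K)_+$, $g=(\zeta\bar v)^{p/2}$ and $\psi=p\zeta^p\bar v^{p-1}$. Unlabelled integrals are over $X(t)$. Testing with $\psi$ gives
\[
\frac d{dt}\int g^2=\int(g^2-v\psi)\na\cdot\VV_p-\int(\delta\na v-v\J_X)\cdot\na\psi+\intG f\psi.
\]
Where $\psi\ne0$ we have $v=\bar v+K$. Both $K\bar v^{p-1}$ and $K^2\bar v^{p-2}$ are at most $\bar v^p+K^p$. Expanding $\na\psi$ and using Young's inequality, we find
\[
\frac d{dt}\int g^2+cp^2\int\zeta^p\bar v^{p-2}|\na\bar v|^2\le\frac{Cp^2}{r^2}\Big(\int g^2+K^pr^n\Big)+\frac{Cp}r\Big(\intG g^2+K^pr^d\Big).
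\]
Moreover, $|\na g|^2\le p^2\zeta^p\bar v^{p-2}|\na\bar v|^2+Cp^2r^{-2}g^2$. If $X=\Om$, we apply \eqref{trace} with $\eps$ a small multiple of $r/p$. In both cases we arrive at
\begin{equation}\label{energy}
\frac d{dt}\int g^2+c\int|\na g|^2\le\frac{Cp^2}{r^2}\Big(\int g^2+K^pr^n\Big),
\end{equation}
with constants independent of $p$, $r$ and $K$.

To see that $\psi$ is admissible, first carry out this computation with $\bar v\min\{\bar v,M\}^{p-2}$ in place of $\bar v^{p-1}$, allowing the constants to depend on $p$. Gronwall's inequality and the limit $M\to\infty$ show that $\bar v^{p/2}\in L^\infty_{L^2}\cap L^2_{H^1}$ for every $p\ge2$.

\medskip\noindent
\underline{Step 2. Iteration.} Insert \eqref{nash}, with $\eps$ a small multiple of $r/p$, into \eqref{energy}. This gives
\[
\frac d{dt}\int g^2+\frac{p^2}{r^2}\int g^2\le\frac{Cp^2}{r^2}\Big(p^nr^{-n}\Big(\int g\Big)^2+K^pr^n\Big).
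\]
Since $g(0)=0$, the numbers $A_p=\max\{K^p,\sup_tr^{-n}\int(\zeta\bar v)^p\}$ satisfy $A_p\le Cp^nA_{p/2}^2$. The product $\prod_{j\ge1}(C2^{jn})^{2^{-j}}$ converges, so iterating along $p=2^j$ yields $\|\zeta\bar v\|_\infty\le CA_1$. In particular, $v$ is bounded. Varying $\xi_0$, we obtain the asserted bound for $\|v\|_{L^\infty(\cG_T)}$. This finishes the case $X=\Ga$.

\medskip\noindent
\underline{Step 3. The rest of the bulk.} If $X=\Om$, repeat the argument with $r=1$ and with $K$ replaced by $K'=\max\{K,\|v\|_{L^\infty(\cG_T)}\}$. Now $\psi$ vanishes on $\Ga(t)$, so $f$ does not enter, and $\zeta\ge c$. Hence $\|v\|_\infty\le C(K'+\sup_t\int v)$.
\end{proof}

We return to a bounded nonnegative solution of the system, assuming (M) and (P). Set
\[
S_i=1+\|v_i\|_\infty,\qquad N=\max_iS_i.
\]
We write $A\lesssim B$ if for every $\sigma>0$ there is a constant $C_\sigma$, with the usual dependencies, such that $A\le C_\sigma N^\sigma B$. This relation is transitive and is preserved by positive powers. Furthermore, for $A,B\ge1$ and fixed $\vartheta<1$,
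\begin{equation}\label{rules}
A\lesssim A^\vartheta+B\ \Longrightarrow\ A\lesssim B,\qquad\qquad N\lesssim1\ \Longrightarrow\ N\le C.
\end{equation}

\begin{proposition}\label{pro:transfer}
Fix a species $i$, a possibly empty set $I$ of species with $n_j\ge n_i$ for $j\in I$, real numbers $a_j$, and $l\in[0,n_i)$. Suppose that $f_i(v)+\sum_{j\in I}a_jf_j(v)\le F$ on $\cG_T$ for a number $F\ge0$. Then, uniformly in $F$ and in $R\in(0,1]$,
\begin{equation}\label{transfer}
S_i\lesssim1+R^{l-n_i}\cN_l[v_i]+\sum_{j\in I}R^{n_j-n_i}S_j+R^{d+2-n_i}F.
\end{equation}
\end{proposition}

\begin{proof}
Replacing $R$ by $r_0R$, we may assume $R\le r_0$. Denote the right-hand side of \eqref{transfer} by $\mathcal B$. Let $l<k<n_i$ and take a barrier for $v_i$ in $\cH_k$. Since $\eta\ge0$, the hypothesis, \eqref{upper} and \eqref{trivial} give
\[
\cF_i\le\sum_{j\in I}|a_j||\cF_j|+CR^{d+2-k}F\le C\Big(1+\sum_{j\in I}R^{n_j-k}S_j+R^{d+2-k}F\Big).
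\]
As $R^{-k}\le R^{-n_i}$, it follows from \eqref{lower} that $\cN_k[v_i]\le C\mathcal B$. The inequality $e^{-s}\le Cs^{-k}$ and Lemma \ref{lem:mass} then imply
\[
\int_{X_i(t)}v_i\,e^{-|\xi-\xi_0|/r}\le Cr^k\big(1+\cN_k[v_i]\big)\le Cr^k\mathcal B.
\]
By (P) we have $f_i(v)\le CN^q$, so Lemma \ref{lem:moser} applies with $r=N^{-q}$ and $K=C$. It yields $S_i\le CN^{q(n_i-k)}\mathcal B$. Since $k$ can be taken arbitrarily close to $n_i$, this is \eqref{transfer}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:many}}\label{sub:proofs}
\begin{proof}
We first show that every bounded nonnegative solution satisfies $N\le C$. With $\la$ from Proposition \ref{pro:morrey}, let
\[
\kappa_*=\frac{2+\la}{1+\la},\qquad\beta_*=\frac{2+\la}{\la}.
\]
Let $S_\Om$ and $S_\Ga$ be the largest $S_i$ among the bulk and the surface species respectively, or $1$ if there are none. We apply \eqref{transfer} with $l=d-\la$ and $F\ge1$, and use \eqref{morrey}.

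If $i$ and all $j\in I$ are bulk species, the terms containing $R$ are $R^{-1-\la}+RF$. The choice $R=F^{-1/(2+\la)}$ gives
\begin{equation}\label{bulk}
S_i\lesssim F^{1/\kappa_*}+\sum_{j\in I}S_j.
\end{equation}
If $i$ is a surface species, these terms are at most $C(R^{-\la}+RS_\Om+R^2F)$. The choice $R=\min\{F^{-1/(2+\la)},S_\Om^{-1/(1+\la)}\}$ gives
\begin{equation}\label{surface}
S_i\lesssim F^{1/\beta_*}+S_\Om^{\kappa_*/\beta_*}+\sum_{j\in I,\ j>m_1}S_j.
\end{equation}
If $I$ contains no bulk species, we take $R=F^{-1/(2+\la)}$, and the term with $S_\Om$ is absent from \eqref{surface}.

\medskip\noindent
\underline{Step 1. The bound in Theorem \ref{thm:main}.} Here $\la<1$, so we can choose $\eps_0>0$ with $\beta:=3+\eps_0<\beta_*$ and $3/2+\eps_0<\kappa_*$. By (A2) and \eqref{surface},
\begin{equation}\label{wz}
S_2\lesssim S_3\lesssim S_2.
\end{equation}

Assume (G1). Applying \eqref{surface} with $I=\emptyset$ to the species named in (G1), and using \eqref{wz}, we get $S_\Ga\lesssim S_\Ga^{\beta/\beta_*}$. Hence $S_\Ga\lesssim1$ by \eqref{rules}. Then \eqref{ufromw} gives $\cN_l[u]\lesssim1$ for each $l\in[0,d)$, and \eqref{transfer} becomes $S_1\lesssim R^{l-d-1}+RS_1^\kappa$. With $R=S_1^{-\kappa/(d+2-l)}$ we obtain
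\[
S_1\lesssim S_1^{\kappa(d+1-l)/(d+2-l)}.
\]
Since $\kappa<2$, the exponent is below $1$ for $l$ close to $d$. So $N\lesssim1$, and hence $N\le C$.

Assume (G2). From \eqref{bulk} with $I=\emptyset$ and from \eqref{rules}, we get $S_1\lesssim S_\Ga^{\beta/\kappa_*}$. From (A3), \eqref{surface} and \eqref{wz}, we get $S_\Ga\lesssim S_1^{\kappa_*/\beta_*}$. Thus $S_\Ga\lesssim S_\Ga^{\beta/\beta_*}$, and again $N\le C$.

\medskip\noindent
\underline{Step 2. The bound in Theorem \ref{thm:many}.} Here $\la<\min\{d,2\}$, so we can choose $\eps_0>0$ with $\kappa<\kappa_*$ and $\beta<\beta_*$. By \eqref{sums}, \eqref{bulk} and induction on $i\le m_1$,
\[
S_\Om\lesssim S_\Om^{\kappa/\kappa_*}+S_\Ga^{\alpha/\kappa_*},\qquad\text{and hence}\qquad S_\Om\lesssim S_\Ga^{\alpha/\kappa_*}.
\]
By \eqref{sums}, \eqref{surface} and induction on $i>m_1$,
\[
S_\Ga\lesssim S_\Om^{\theta/\beta_*}+S_\Ga^{\beta/\beta_*}+S_\Om^{\kappa_*/\beta_*}\lesssim S_\Ga^{\alpha\theta/(\kappa_*\beta_*)}+S_\Ga^{\beta/\beta_*}+S_\Ga^{\alpha/\beta_*}.
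\]
The last three exponents are below $1$, so $N\le C$ by \eqref{rules}.

\medskip\noindent
\underline{Step 3. Existence and uniqueness.} Let $\pi_M$ be the nearest point projection of $\R^m$ onto $[0,M]^m$. The functions $f_i\circ\pi_M$ are bounded and globally Lipschitz. On $[0,\infty)^m$ they satisfy the same structural assumptions as the $f_i$, with the same constants.

For a given source in $L^2_{L^2(\Ga)}$, each linear equation \eqref{weak} has a unique solution. This is Lions' theorem, applied to the pull-back of $v_i$ multiplied by the Jacobian of $\Phi_t$; see also \cite{AES}. Let $g$ be the difference of two such solutions with the same initial datum, and let $h$ be the difference of their sources. Testing with $g$ and using \eqref{trace} gives, for every $\eps>0$,
\[
\frac d{dt}\int_{X_i(t)}g^2+\intG g^2\le\eps\intG h^2+C_\eps\int_{X_i(t)}g^2.
\]
Consider the map that sends $\tilde v\in(L^2_{L^2(\Ga)})^m$ to the restriction to $\cG_T$ of the solution with sources $f_i(\pi_M\tilde v)$. For small $\eps$ it is a contraction in the $L^2$-norm with weight $e^{-C_\eps t}$. The truncated system therefore has a unique weak solution on $[0,T]$.

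By (A1), $f_i(\pi_Mv)\ge0$ wherever $v_i<0$. Testing with $\min\{v_i,0\}$ and applying Gronwall's inequality shows that $v_i\ge0$. The solution is bounded by Lemma \ref{lem:moser}, so Steps 1 and 2 bound it by a constant independent of $M$. When $M$ exceeds this constant, it solves the original system. Finally, any two bounded nonnegative solutions solve the same truncated system for large $M$, and hence coincide.
\end{proof}

\section{Blow-up in finite time}
We first construct singular solutions with prescribed sources, and then express the sources as functions of $(u,w,z)$. The geometry is that of Theorem \ref{thm:blowup}.

\subsection{Profiles with two scales}
Fix $x_*\in\Ga$ and write $\mu=\delta_\Ga\in(0,1)$. For $x\in\Ga$ and $0\le t<1$, set
\[
s=|x-x_*|^2,\qquad\tau=1-t,\qquad a=s+\mu\tau,\qquad b=s+\tau,\qquad\omega=a/b\in[\mu,1].
\]
For a function $h$ of $s$ on the unit sphere,
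\begin{equation}\label{sphere}
|\na_\Ga s|^2=s(4-s),\qquad\Delta_\Ga h=s(4-s)h''+d(2-s)h'.
\end{equation}
Fix $0<\la<\min\{d,2\}$. Then we can choose $p$ with $\max\{0,2-d\}<p<2-\la$. For a constant $c_0>0$ to be chosen, define
\begin{equation}\label{profiles}
\begin{aligned}
w&=2a^{-\la/2}-b^{-\la/2}=b^{-\la/2}\big(2\omega^{-\la/2}-1\big),\\
z&=c_0\,a^{p/2}b^{-(p+\la)/2}=c_0\,b^{-\la/2}\omega^{p/2},
\end{aligned}
\end{equation}
and let
\[
g_2=\pa_tw-\mu\Delta_\Ga w,\qquad g_3=\pa_tz-\delta_\Ga'\Delta_\Ga z.
\]
By \eqref{sphere}, $g_2$ and $g_3$ are smooth functions of $(s,\tau)$ on $\Pi=([0,4]\times[0,1])\setminus\{(0,0)\}$. In this subsection, constants are independent of $\mu$ unless marked otherwise.

\begin{lemma}\label{lem:profiles}
There is $c_0>0$ such that, for all small $\mu$, we have on $\Pi$
\begin{gather}
\big|g_2+\tfrac\la2b^{-1-\la/2}\big|\le C\mu a^{-1-\la/2},\label{g2}\\
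g_2+g_3\le-\tfrac\la4b^{-1-\la/2},\qquad|g_2|+|g_3|\le C_\mu b^{-1-\la/2}.\label{g23}
\end{gather}
\end{lemma}

\begin{proof}
Since $s\le a\le b$, \eqref{sphere} gives $|\Delta_\Ga a^\gamma|\le Ca^{\gamma-1}$ and $|\Delta_\Ga b^\gamma|\le Cb^{\gamma-1}$ for each fixed $\gamma$. Together with
\[
\pa_tw=\la\mu a^{-1-\la/2}-\tfrac\la2b^{-1-\la/2},
\]
this proves \eqref{g2}.

Next, using $s(4-s)\le4a$, $p<2$ and $b\le5$, we compute
\[
\Delta_\Ga a^{p/2}=\frac p2a^{p/2-1}\Big(d(2-s)-\Big(1-\frac p2\Big)\frac{s(4-s)}a\Big)\ge p(d+p-2)a^{p/2-1}-C\frac{a^{p/2}}b.
\]
The terms of $\Delta_\Ga z$ in which a derivative falls on the power of $b$ are bounded in modulus by $Cc_0b^{-1-\la/2}$. Also $\pa_tz\le c_0b^{-1-\la/2}$. Therefore
\[
g_3\le c_0b^{-1-\la/2}\big(C_1-c_1\omega^{p/2-1}\big),\qquad c_1=\delta_\Ga'\,p(d+p-2)>0,
\]
with $C_1$ independent of $c_0$ and $\mu$. Choose $c_0=\la/(4C_1)$. Since $\omega\ge\mu$,
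\[
\mu a^{-1-\la/2}=\mu\,\omega^{-(p+\la)/2}\,\omega^{p/2-1}b^{-1-\la/2}\le\mu^{1-(p+\la)/2}\,\omega^{p/2-1}b^{-1-\la/2}.
\]
It follows that
\[
g_2+g_3\le b^{-1-\la/2}\Big(-\frac\la4+\big(C\mu^{1-(p+\la)/2}-c_0c_1\big)\omega^{p/2-1}\Big).
\]
As $p+\la<2$, the first inequality in \eqref{g23} holds for small $\mu$. The second follows from \eqref{sphere} and $\mu b\le a\le b$.
\end{proof}

For the bulk species we use the heat kernel $\mathsf p_\sigma$ of $\delta_\Om\Delta$ on $\Om$ with Neumann boundary conditions. Since $\Om$ is a smooth bounded domain, the two-sided Gaussian bounds
\begin{equation}\label{kernel}
c\,\sigma^{-(d+1)/2}e^{-C|x-x'|^2/\sigma}\le\mathsf p_\sigma(x,x')\le C\sigma^{-(d+1)/2}e^{-c|x-x'|^2/\sigma}
\end{equation}
hold for $x,x'\in\overline\Om$ and $0<\sigma\le1$; see \cite{GS}.

\begin{lemma}\label{lem:bulk}
Let either $\la<1$ and $g_1=-g_2$, or $\la<\min\{d,2\}$ and $g_1=-g_2-g_3$. Let $u$ solve $\pa_tu=\delta_\Om\Delta u$ in $\Om\times(0,1)$ with $u(0)=1$, with $\delta_\Om\pa_\nu u=g_1$ on $\Ga$, and with no flux through the outer sphere. Then, for small $\mu$,
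\begin{equation}\label{ulower}
u\ge c\,b^{-(1+\la)/2}\qquad\text{on }\Ga\times[0,1).
\end{equation}
\end{lemma}

\begin{proof}
We have $u=1+\mathcal Pg_1$, where
\[
\mathcal Pg(x,t)=\int_0^t\int_\Ga\mathsf p_\sigma(x,x')\,g(x',t-\sigma)\,dx'\,d\sigma.
\]
Let $x\in\Ga$, and denote by $s',a',b'$ the values of $s,a,b$ at $(x',t-\sigma)$. Thus $b'=s'+\tau+\sigma$.

\medskip\noindent
\underline{Step 1. The wide source.} Let $t\ge1/2$, so that $b/10\le t$. If $\sigma<b/10$ and $|x-x'|^2\le\sigma$, then $b'\le2s+\tau+3\sigma\le3b$. By \eqref{kernel},
\begin{equation}\label{source}
\mathcal P\big(b^{-1-\la/2}\big)\ge c\,b^{-1-\la/2}\int_0^{b/10}\sigma^{-1/2}\,d\sigma\ge c\,b^{-(1+\la)/2}.
\end{equation}
For $t<1/2$ we have $b\ge1/2$, so it suffices there to bound $u$ below by a positive constant. If $g_1=-g_2-g_3$, then $g_1\ge\frac\la4b^{-1-\la/2}$ by \eqref{g23}, and \eqref{ulower} follows.

\medskip\noindent
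\underline{Step 2. The narrow sink.} Let $g_1=-g_2$ and fix $\gamma\in(\la,1)$. From $a'\ge s'$ and $a'\ge\mu b'$ we get
\[
\mu(a')^{-1-\la/2}\le\mu^{(\gamma-\la)/2}\,|x'-x_*|^{-\gamma}\,(b')^{-(2+\la-\gamma)/2}.
\]
Since $\sigma\le b'$, we have $b+\sigma\le2b'(1+|x-x'|^2/\sigma)$. We may thus replace $b'$ by $b+\sigma$ at the cost of a polynomial factor, which the Gaussian in \eqref{kernel} absorbs. As $\gamma<d$, splitting the integral at $|x'-x_*|=\sqrt\sigma$ gives
\[
\int_\Ga e^{-c|x-x'|^2/\sigma}|x'-x_*|^{-\gamma}\,dx'\le C\sigma^{(d-\gamma)/2}.
\]
Consequently,
\begin{align*}
\mathcal P\big(\mu a^{-1-\la/2}\big)&\le C\mu^{(\gamma-\la)/2}\int_0^\infty\sigma^{-(1+\gamma)/2}(b+\sigma)^{-(2+\la-\gamma)/2}\,d\sigma\\
&\le C\mu^{(\gamma-\la)/2}\,b^{-(1+\la)/2},
\end{align*}
where the integral converges at $0$ because $\gamma<1$. Combining this with \eqref{g2} and \eqref{source}, we obtain
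\[
u\ge1+\big(c\,\mathbf 1_{\{t\ge1/2\}}-C\mu^{(\gamma-\la)/2}\big)b^{-(1+\la)/2}.
\]
For small $\mu$ this implies \eqref{ulower}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blowup}}
\begin{proof}
Choose $\la<1$ in case (a), and $\la<\min\{d,2\}$ in case (b), so close to the upper limit that
\begin{equation}\label{choice}
\frac{2+\la}{1+\la}\le\kappa,\qquad\frac{2+\la}{\la}\le\beta.
\end{equation}
Let $g_1=-g_2$ in case (a) and $g_1=-g_2-g_3$ in case (b). Fix any $\mu$ small enough for Lemmas \ref{lem:profiles} and \ref{lem:bulk}. Constants may now depend on $\mu$. The functions constructed above satisfy
\begin{equation}\label{alllower}
\min\big\{u\,b^{(1+\la)/2},\ w\,b^{\la/2},\ z\,b^{\la/2}\big\}\ge c_2>0\qquad\text{on }\Ga\times[0,1).
\end{equation}

\medskip\noindent
\underline{Step 1. Recovering $(s,\tau)$ from $(w,z)$.} By \eqref{profiles},
\[
w/z=c_0^{-1}\big(2\omega^{-\la/2}-1\big)\omega^{-p/2}.
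\]
On $0<\omega<2^{2/\la}$ this function has negative derivative and decreases from $\infty$ to $0$. Hence \eqref{profiles} defines a diffeomorphism $(b,\omega)\mapsto(w,z)$ from $(0,\infty)\times(0,2^{2/\la})$ onto $(0,\infty)^2$. It follows that
\[
s=\frac{b(\omega-\mu)}{1-\mu},\qquad\tau=\frac{b(1-\omega)}{1-\mu}
\]
are smooth functions of $(w,z)\in(0,\infty)^2$, with $s+\tau=b>0$. Let $(\bar s,\bar\tau)$ be the nearest point projection of $(s,\tau)$ onto $[0,4]\times[0,1]$. It lies in $\Pi$ and is a locally Lipschitz function of $(w,z)$. Put $\bar b=\bar s+\bar\tau\in(0,5]$.

\medskip\noindent
\underline{Step 2. The reactions.} Let $\Theta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,c_2/2]$ and equal to $1$ on $[c_2,\infty)$. For $(u,w,z)\in(0,\infty)^3$ define
\[
f_i(u,w,z)=\Theta\Big(\min\big\{u\,\bar b^{(1+\la)/2},\ w\,\bar b^{\la/2},\ z\,\bar b^{\la/2}\big\}\Big)\,g_i(\bar s,\bar\tau).
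\]
Since $\bar b\le5$, the variables $u,w,z$ are bounded below by a positive constant wherever the first factor is nonzero. Extending $f_i$ by zero therefore gives a locally Lipschitz function on $\R^3$. Where $f_i\ne0$, \eqref{g23} and \eqref{choice} yield
\[
|f_i|\le C\bar b^{-(2+\la)/2}\le C\min\big\{u^{\frac{2+\la}{1+\la}},w^{\frac{2+\la}\la},z^{\frac{2+\la}\la}\big\}\le C\min\{u^\kappa,w^\beta,z^\beta\}.
\]
The inequality $f_2+f_3\le0$ and the required identity for $f_1$ are inherited from the $g_i$.

\medskip\noindent
\underline{Step 3. Conclusion.} Along the functions $u,w,z$ constructed above, we have $(\bar s,\bar\tau)=(s,\tau)$, and the cut-off equals $1$ by \eqref{alllower}. Hence $f_i(u,w,z)=g_i$, and the triple solves \eqref{sys} with smooth positive initial data. It is nonnegative, by \eqref{alllower} and the maximum principle for $u$, and it is bounded on $[0,T]$ for each $T<1$. The uniqueness argument of Subsection \ref{sub:proofs} uses only the local Lipschitz continuity of the $f_i$, so this is the only such solution. At $x=x_*$ we have $b=1-t$. By \eqref{alllower}, all three components tend to infinity there as $t\uparrow1$.
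\end{proof}

\end{document}
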